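\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\ep{\varepsilon}
\newcommand\ld{\lambda}
\newcommand\cL{\mathcal{L}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cP{\mathcal{P}}
\newcommand\sh{s_\sharp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Dynamical stabilization and climate change]
{Dynamical stabilization of an unstable co-existence state in a predator-prey system with or without climate change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a predator invasion in the diffusive Rosenzweig--MacArthur system when the co-existence state is unstable, in a habitat which is either homogeneous or shifted by climate change. Simulations by Petrovskii and Malchow suggested that this unstable state nevertheless fills a growing region behind the invasion front, and that it is displaced only at its own linear spreading speed. We prove this for an open set of parameters beyond the Hopf bifurcation. Every localized invasion converges to the minimal traveling wave, with Bramson's delay, uniformly ahead of the larger of the climate speed and that linear speed. In a homogeneous habitat, the linear speed is exact for an open dense set of initial data. In a shifting habitat, it is the sharp climate speed above which oscillations are confined to the edge of the habitat.
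\end{abstract}

\maketitle

\section{Introduction}

Two questions arise in the study of a biological invasion: how fast does the invader advance, and what does it leave behind? Climate change affects both, since the populations must also stay ahead of a deteriorating habitat. For a single species this is modeled by a growth rate depending on a moving variable $x-st$, and survival is decided by comparing $s$ with the speed of the species; see \cite{bdnz,lbsf}.

For predator-prey systems, where no comparison principle is available, spreading speeds in a homogeneous habitat were obtained by Ducrot, Giletti and Matano \cite{dgm}. Choi, Giletti and Guo \cite{cgg} treated a Lotka--Volterra system with climate change. With local diffusion, they proved convergence to the co-existence state between the edge of the habitat and the predator's front. Other shifting habitats are considered in \cite{jin,ll}. In these works the state behind the front is identified when the co-existence state is stable, typically by a Lyapunov function. The case of kinetics with a limit cycle is singled out as open in \cite[\S2.2]{dgm}. The logarithmic delay of the front, known for the KPP equation since \cite{bramson}, is mentioned as open for predator-prey systems in \cite{jin}.

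The oscillatory case has been widely explored numerically, notably by Sherratt, Lewis and Fowler \cite{slf}, who found wave trains and chaos behind the front. Petrovskii, Malchow and their coauthors \cite{mp,pkts,pm} then observed that the front may leave behind the \emph{unstable} co-existence state, on a plateau of increasing length. They called this \emph{dynamical stabilization}. For equal diffusivities $d$, their formal analysis predicts that oscillations invade the plateau at the speed $2\sqrt{d\mu}$, where $\mu$ is the real part of the unstable eigenvalues. See \cite{ds} for a further study, and \cite{ahs} for secondary invasions in general.

We know of no proof of this prediction. The closest rigorous results concern small perturbations of a front with an unstable wake \cite{bgs,garenaux}, and the selection of pulled fronts with a stable wake from suitable open sets of data \cite{avery,as}. The difficulty is that a pulled front relaxes only at an algebraic rate, whereas its wake amplifies disturbances exponentially. Convergence to the front therefore accounts only for a plateau of logarithmic length. Moreover, a first front is known to accelerate a second one in other systems \cite{gl,hs}.

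In this paper we consider the Rosenzweig--MacArthur system
\begin{equation}\label{pp}
\begin{cases}
u_t=u_{xx}+ru\,[\alpha(x-st)-u]-\dfrac{uv}{1+hu}, & x\in\R,\ t>0,\\[8pt]
v_t=v_{xx}+v\Big[-1+\dfrac{bu}{1+hu}\Big], & x\in\R,\ t>0.
\end{cases}
\end{equation}
Here $u$ and $v$ are the densities of the prey and of the predator, and $s\ge0$ is the climate speed. The positive constants $r$, $h$ and $b$ are the growth rate of the prey, the handling time and the conversion rate. We assume that
\begin{enumerate}
\item[($\alpha$1)] $\alpha$ is bounded and Lipschitz continuous;
\item[($\alpha$2)] $\alpha\le1$ in $\R$, and $\alpha=1$ in $[0,\infty)$.
\end{enumerate}
The habitat may thus be hostile behind the edge $x=st$. The homogeneous case is $\alpha\equiv1$, $s=0$.

\section{Main results}\label{sec:results}

We write $U=(u,v)$ and
\begin{gather*}
p(u)=\frac{u}{1+hu},\qquad g(u)=bp(u)-1,\\
F(U)=\big(ru(1-u)-p(u)v,\ g(u)v\big).
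\end{gather*}
Throughout the paper we suppose that
\begin{equation}\label{H}
r>0,\qquad 1<h<1+\frac1{1+2r},\qquad b\ge b_H:=\frac{h(h+1)}{h-1}.
\end{equation}
The co-existence state is $E_*=(u_*,v_*)$, where $u_*=1/(b-h)$ and $v_*=r(1-u_*)(1+hu_*)$. For $b$ near $b_H$, the eigenvalues of $F'(E_*)$ are $\mu\pm i\beta$, with $\beta>0$ and
$$\mu=\frac{r(h-1)(b-b_H)}{2b(b-h)}.$$
Hence $E_*$ is unstable when $b>b_H$. The two relevant speeds are
$$s_*:=2\ld,\quad\mbox{where }\ld:=\sqrt{g(1)},\qquad\mbox{and}\qquad \sh:=2\sqrt\mu .$$
The first is the speed of the predator. The second is the linear spreading speed of disturbances of $E_*$.

The predator is introduced into an established prey population. Precisely, an initial datum $U_0=(u_0,v_0)$ is \emph{admissible} if it is bounded and continuous, $0\le u_0\le1$, $0\le v_0\not\equiv0$, and $1-u_0+v_0=O(e^{-2\ld x})$ as $x\to+\infty$. The basic example is $u_0\equiv1$ with $v_0$ compactly supported. No smallness is assumed.

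\subsection{Dynamical stabilization}

\begin{theorem}\label{th:main}
There is $b_1>b_H$, depending only on $r$ and $h$, such that the following holds for $b\in(b_H,b_1)$. We have $\sh<s_*$, and there is a positive solution of
$$\Phi''+s_*\Phi'+F(\Phi)=0,\qquad\Phi(-\infty)=E_*,\quad\Phi(+\infty)=(1,0).$$
Let $0\le s<s_*$ and $\bar s:=\max\{s,\sh\}$. For every solution of \eqref{pp} with an admissible datum, there are constants $x_\infty$ and $C$ such that
\begin{equation}\label{main}
\Big|U(x,t)-\Phi\Big(x-s_*t+\frac{3}{2\ld}\ln t-x_\infty\Big)\Big|\le Ce^{-\sqrt\mu\,(x-\bar st)}+o(1)
\end{equation}
as $t\to\infty$, uniformly in $x\in\R$. In particular, for every small $\ep>0$,
$$\lim_{t\to\infty}\ \sup_{(\bar s+\ep)t\le x\le(s_*-\ep)t}|U(x,t)-E_*|=0.$$
\end{theorem}

So every invasion converges to an unstable equilibrium on a region which grows linearly in time. When $s\ge\sh$, oscillations of a given amplitude can persist only within a bounded distance of the climate edge, or behind it.

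\subsection{The speed of the second front}

Next we show that $\sh$ is exact. We say that \emph{the plateau of $U$ ends at speed $\sh$} if, for every $\ep\in(0,1)$,
\begin{equation}\label{ends}
\liminf_{T\to\infty}\ \sup\big\{|U(x,t)-E_*|:\ |t-T|\le\ep T,\ |x-\sh t|\le\ep T\big\}\ge\delta_* .
\end{equation}
Here $\delta_*>0$ depends only on $(r,h,b)$ and is given by Lemma~\ref{lem:small}.

\begin{theorem}\label{th:sharp}
Let $b\in(b_H,b_1)$ and $0\le s<\sh$, and let $U$ be a solution of \eqref{pp} with an admissible datum. Then either the plateau of $U$ ends at speed $\sh$, or there is $\gamma>0$ with the following property. For every large $T$, one can add to the $v$-equation a source $0\le f_T\le e^{-\gamma T}$, supported in a unit square of $\R\times[T-1,T]$, so that the plateau of the resulting solution ends at speed $\sh$.

In particular, for every $\alpha$ and every $s<\sh$, property \eqref{ends} holds for some admissible data.
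\end{theorem}

Thus all invasions converge to $E_*$ in all frames between $s$ and $s_*$ if and only if $s\ge\sh$.

In a homogeneous habitat we can say more. Let $\cB$ be the space of continuous functions $V:\R\to\R^2$ such that $e^{2\ld|x|}V(x)\to0$ as $|x|\to\infty$, with the weighted supremum norm. Let $\cD$ be the set of admissible data in $(1,0)+\cB$.

\begin{theorem}\label{th:generic}
Let $b\in(b_H,b_1)$, $\alpha\equiv1$ and $s=0$. Then the plateau ends at speed $\sh$ for all data in a relatively open and dense subset of $\cD$.
\end{theorem}

Compactly supported perturbations of $(1,0)$ are dense in $\cD$, so the conclusion is also generic among them. Theorems~\ref{th:main} and~\ref{th:generic} establish the prediction of \cite{mp,pkts,pm} under \eqref{H}, for $b$ close to $b_H$. We do not treat larger $b$ or unequal diffusivities. Nor do we decide whether exceptional data exist, or describe the dynamics behind the second front.

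The main idea is that the front, although it relaxes slowly, is exponentially close to a function which is analytic in time on a region of size $t$. It therefore emits only an exponentially small signal at the unstable frequency $\beta$. We prove this by an iteration on shrinking complex domains, in the spirit of Neishtadt's averaging method \cite{neishtadt}.

\medskip
\noindent\textbf{Plan of the paper.}
In \S3 we locate the predator's front and prove its convergence to $\Phi$. In \S4 we show that the solution stays near $E_*$ behind it. Theorem~\ref{th:main} is proved in \S5, and Theorems~\ref{th:sharp} and~\ref{th:generic} in \S6.

\section{The predator's front}

\subsection{Preliminaries}

We let $b\in[b_H,b_1]$ and $0\le s<s_*$. The number $b_1$ will be decreased finitely many times. A constant is \emph{universal} if it depends only on $r$ and $h$.

For use in \S6, we allow a smooth source $f$ in the $v$-equation. We fix $K$ such that
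\begin{equation}\label{K}
\begin{gathered}
v_0\le K,\qquad 1-u_0+v_0\le Ke^{-2\ld x}\ \mbox{ for }x\ge0,\qquad\int_{-K}^Kv_0\,dx\ge\frac1K,\\
0\le f\le e^{-t/K},\qquad f=0\ \mbox{ for }x\ge s_*t/2 .
\end{gathered}
\end{equation}
Constants and threshold times which are not called universal may depend on $b,s,\alpha$ and $K$, but not otherwise on $(U_0,f)$. Limits are uniform in the same sense, since our compactness arguments apply to sequences of solutions satisfying \eqref{K}.

We have $0\le u\le1$ and $v\ge0$. The function $n:=bu+v$ satisfies $n_t\le n_{xx}+n_*-n+f$, where $n_*:=b(1+r/4)$. Hence $U$ is bounded and
\begin{equation}\label{nbound}
\limsup_{t\to\infty}\ \sup_x n\le n_* .
\end{equation}
We use the norm $|U|=\max\{|bu+v|,|v|\}$ and the variable $z=x-s_*t$. The homogeneous system is
\begin{equation}\label{hom}
U_t=U_{xx}+F(U).
\end{equation}
By \eqref{H}, $\ld^2\ge1/(h-1)>1+2r$. This makes \eqref{hom} a contraction in a weighted norm. All functions below grow at most exponentially in space.

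\begin{lemma}\label{lem:contr}
Let $U_1,U_2$ be bounded solutions of \eqref{hom} with values in $[0,1]\times[0,\infty)$. Let $V$ be either $U_1-U_2$ or a solution of the linearization along $U_1$. Suppose that $\omega\ge0$ and
$$\omega_t\ge\omega_{zz}-\min\{\ld^2-1-2r,\ \ld^2-g(u_1)\}\,\omega .$$
If $e^{\ld z}|V|\le\omega$ at some time, then this holds at all later times.
\end{lemma}

\begin{proof}
In the coordinates $(n,v)$, the function $w=e^{\ld z}V$ solves
\begin{equation}\label{matrix}
w_t=w_{zz}-\ld^2w+\begin{pmatrix}a&-a-1\\ m&g(u_1)-m\end{pmatrix}w,
\end{equation}
where $a=r(1-u_1-u_2)\le r$ and $m=v_2\,\frac{p(u_1)-p(u_2)}{u_1-u_2}\ge0$. For the linearization, take $U_2=U_1$. Thus $(|w_1|,|w_2|)$ is a subsolution of the cooperative system in which $-a-1$ is replaced by $|a+1|$. The row sums of that matrix are $a+|a+1|\le1+2r$ and $g(u_1)$. So $(\omega,\omega)$ is a supersolution.
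\end{proof}

\subsection{Position of the front}

As in \cite{hnrr,nrr}, we compare the leading edge with a heat equation on a half-line.

\begin{lemma}\label{lem:position}
There is $x_\infty=O(1)$ such that, with $X(t):=s_*t-\frac3{2\ld}\ln t+x_\infty$ and $y=x-X(t)$,
\begin{equation}\label{tail}
e^{\ld y}v=ye^{-y^2/4t}+O(1)+o(1)\,y\quad\mbox{as $t\to\infty$, uniformly in }y\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $a(t)=\frac3{2\ld}\ln t$. Until the last line of the proof, we let $y=z+a(t)$. The functions $w=e^{\ld z}v$ and $\tilde u=e^{\ld z}(1-u)$ satisfy
$$w_t=w_{zz}-qw+e^{\ld z}f,\qquad\tilde u_t\le\tilde u_{zz}-\ld^2\tilde u+w+Ce^{\ld z}{\bf 1}_{\{x\le st\}},$$
where $0\le q:=g(1)-g(u)\le b(1-u)$. The initial values are $O(e^{-\ld|z|})$. The last term in each relation is $O(e^{-\gamma(t+|z|)})$ for some $\gamma>0$. In particular $w$ and $\tilde u$ are bounded.

Duhamel's formula for $\tilde u$ on $[t/2,t]$ shows that, for large times,
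\begin{equation}\label{transfer}
v\le B(1+y_+)e^{-\ld y}\quad\Longrightarrow\quad1-u\le C_*B(1+y_+)e^{-\ld y}.
\end{equation}
Here $C_*$ is universal, $B\ge1$ is a constant or a multiple of $\ln t$, and $y$ may be shifted by any constant. Under the same hypothesis we then have
\begin{equation}\label{qw}
qw\le CB^2t^{-3/2}e^{-\ld|y|/2}.
\end{equation}
Let $H_t$ be the heat kernel and $G_t(y,y')=H_t(y-y')-H_t(y+y')$. For $y\ge0$, $y'\in\R$ and $0\le\tau\le t/2$, we have $|G_t|\le Cy|y'|t^{-3/2}$ and
\begin{equation}\label{G}
\begin{gathered}
G_{t-\tau}(y,y')=\frac{yy'}{2\sqrt\pi\,t^{3/2}}\Big[e^{-y^2/4t}+O\Big(\frac{|y'|}{\sqrt t}+\frac\tau t\Big)\Big],\\
\int_0^\infty|G_\tau(y,y')|\,d\tau\le|y'| .
\end{gathered}
\end{equation}

\emph{Step 1: a rough bound.} Fix $t\ge2$. On the line $z=-a(t)$ we have $w\le Ct^{-3/2}$ at all times. Comparison with the heat equation in $\{z>-a(t)\}$ gives $w(z,t)\le Ct^{-3/2}(1+y_+)\ln t$. So \eqref{transfer} and \eqref{qw} apply with $B=C\ln t$.

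\emph{Step 2: the first moment.} By \eqref{qw}, the derivative of $m(t):=\int_\R zw\,dz$ is integrable. Hence $m(t)$ has a limit $m_\infty$. Also $\int_{-\infty}^0|z|w\,dz\to0$, and
$$\frac d{dt}\int_0^\infty zw\,dz\ge-\sup_{z\ge0}q\int_0^\infty zw\,dz,\qquad\sup_{z\ge0}q\le Ct^{-3/2}\ln^2t .$$
Therefore $1/C\le m_\infty\le C$. Splitting the integral at $z=t^{1/4}$, we also get $\int_\R w\,dz\le Ct^{-1/4}$.

\emph{Step 3: the expansion.} Define a measure in the variables $(z',\tau)$ by
$$d\sigma=w(z',0)\,dz'\,\delta_0(d\tau)+(e^{\ld z'}f-qw)\,dz'd\tau .$$
For $y\ge0$, Duhamel's formula gives
$$w(y-a(t),t)-w(-y-a(t),t)=\int_{\{\tau<t\}}G_{t-\tau}(y,y')\,d\sigma,\qquad y'=z'+a(t).$$
The second term on the left is $O(t^{-3/2})$. By Step 2,
$$\int_{\{\tau\le t/2\}}y'\,d\sigma=m(t/2)+a(t)\int_\R w(z,t/2)\,dz\to m_\infty .$$
So, by \eqref{qw} and \eqref{G}, the times $\tau\le t/2$ contribute $t^{-3/2}y\,[Ae^{-y^2/4t}+o(1)]$, where $A=m_\infty/(2\sqrt\pi)$.

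For $\tau>t/2$, the contribution of $f$ is exponentially small. That of $-qw$ is nonpositive where $y'>0$. It is $O(t^{-3/2})$ where $y'<0$, because $qw\le Ct^{-3/2}e^{\ld y'}$. Hence $w\le Ct^{-3/2}(1+y_+)$, and \eqref{qw} holds with a constant $B$. By \eqref{G}, the whole contribution of $\tau>t/2$ is then $O(t^{-3/2})$. Shifting $y$ by $x_\infty=\ld^{-1}\ln A$ gives \eqref{tail}.
\end{proof}

From now on $y=x-X(t)$, unless otherwise stated.

\subsection{Convergence to the wave}

\begin{proposition}\label{prop:front}
System \eqref{hom} has a traveling wave $\Phi(x-s_*t)$, with $\Phi=(\phi,\psi)$ depending only on $(r,h,b)$, such that $U(X(t)+\cdot,t)\to\Phi$ uniformly on every half-line $[-R,\infty)$. There is a universal $C_0$ such that, for large $t$ and all $y\in\R$,
\begin{equation}\label{C0}
|U(X(t)+y,t)-(1,0)|+|\Phi(y)-(1,0)|\le C_0(1+y_+)e^{-\ld y}.
\end{equation}
On each compact interval, $\psi$ has a positive lower bound independent of $b$.
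\end{proposition}

\begin{proof}
Let $t_j\to\infty$. Along a subsequence, $U(x+X(t_j),t+t_j)$ converges to a bounded entire solution of \eqref{hom}. By \eqref{tail} and \eqref{transfer}, this limit satisfies, uniformly in time,
\begin{equation}\label{class}
e^{\ld z}v=z_++O(1),\qquad e^{\ld z}(1-u)=O(1+z_+).
\end{equation}
We claim that there is only one such solution. Given two of them, define $w$ as in \eqref{matrix}. Then $w_2$ is bounded. The function $|w_1|$ is $O(1+z_+)$ and satisfies $(\partial_t-\partial_z^2+\ld^2-r)|w_1|\le C$ for all times, so it is bounded too. Let $S=\sup\max\{|w_1|,|w_2|\}$. By Lemma~\ref{lem:contr},
$$|w_i(\cdot,t)|\le H_{t-\tau}*\min\{S,Ce^{\ld z}\}\longrightarrow S/2\quad\mbox{pointwise as }\tau\to-\infty.$$
Hence $S=0$, which proves the claim. The class \eqref{class} is invariant under time translations at fixed $z$, so its only element is a traveling wave $\Phi$. The convergence follows.

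The function $w=e^{\ld z}\psi$ satisfies $w''=qw\ge0$ and $w'(\infty)=1$. Thus $w\le n_*+z_+$. Together with \eqref{nbound}, \eqref{tail} and the convergence, this gives $e^{\ld y}v\le2(n_*+y_+)$ for large $t$. Then \eqref{C0} follows from \eqref{transfer}.

Finally, \eqref{C0} gives $w''\le C(1+z)^2e^{-\ld z}$ for $z\ge0$. So $w'\ge1/2$ beyond a universal point $R_0$, and $w(R_0+2)\ge1$. Also $w''\le bw$ and $w(-\infty)=0$ give $0\le w'\le\sqrt b\,w$. The lower bound follows.
\end{proof}

\section{Persistence behind the front}

In this section we show that $U$ stays near $E_*$ between the climate edge and the front. Define
$$\Gamma(u)=\frac u{u_*}-1-\ln\frac u{u_*},\qquad\Lambda=\Gamma(u)+v,\qquad\varpi=\frac{h+1}{h-1},$$
and note that $\Gamma'=g/p$. By \eqref{H}, we have $h<2$ and $\varpi>3+4r$. At $b=b_H$, therefore,
$$n_*-bu_*=\frac\varpi2\Big(h+1+\frac{rh}2\Big)<\frac{\varpi^2}2 .$$
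We fix a universal $\Lambda_0$ such that $n_*-bu_*<\Lambda_0<\varpi^2/2$ for all $b\in[b_H,b_1]$.

\subsection{Survival of both species}

\begin{lemma}\label{lem:prey}
There are $R$ and $t_0$ such that $\Lambda\le\Lambda_0$ for $x\ge st+R$ and $t\ge t_0$.
\end{lemma}

\begin{proof}
For $x>st$ we have
$$\Lambda_t=\Lambda_{xx}-(u_x/u)^2+r(1-u)(u/u_*-1)+f .$$
Now $\Lambda=\Gamma(u)-bu+n$, and $\Gamma(u)-bu$ is decreasing. By \eqref{nbound}, for large $t$, the inequality $\Lambda\ge\Lambda_0$ therefore forces $u\le u_*-\ep'$ for some $\ep'>0$. At such points the last two terms add up to at most $-2\ep$, for some $\ep>0$.

Since $v_x$ is bounded for $t\ge1$, we also have $\Lambda_x^2\le C(u_x/u)^2+C$. Hence, for small $k>0$ and $t\ge t_1$ large, the function $Z=e^{-k(\Lambda-\Lambda_0)}$ satisfies
$$Z_t\ge Z_{xx}+k\ep Z\quad\mbox{wherever $x>st$ and }Z\le1 .$$
It is bounded below by some $\delta>0$ on $\{x\ge st_1\}$ at time $t_1$. Let $S(\xi)=\sin\min\{\xi\sqrt{k\ep/2},\pi/2\}$. Since $s\ge0$, the function
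$$\min\{1,\delta e^{k\ep(t-t_1)/2}\}\,S(x-st)$$
is a subsolution in $\{x>st\}$. It lies below $Z$, and the lemma follows.
\end{proof}

Let $\cE_b$ be the set of entire solutions of \eqref{hom} with $0<u\le1$, $v\ge0$ and $\Lambda\le\Lambda_0$. On these sets $u$ has a universal positive lower bound, and their union over $b\in[b_H,b_1]$ is compact for locally uniform convergence. Every limit of translates of $U$ by $(x_j,t_j)$, with $t_j\to\infty$ and $x_j-st_j\to\infty$, belongs to $\cE_b$.

The next proof uses a pointwise estimate of the kind introduced by Ducrot and Jin; see \cite[\S4]{jin}.

\begin{lemma}\label{lem:pred}
There are a universal $\nu_0>0$ and constants $R,t_0$ such that $v\ge\nu_0$ for $st+R\le x\le X(t)$ and $t\ge t_0$.
\end{lemma}

\begin{proof}
If an element of $\cE_b$ has $v(0,0)=0$, then $v\equiv0$ for $t\le0$, and hence $u\equiv1$ for $t\le0$. By compactness there is a universal $\nu>0$ such that $v\le\nu$ implies $g(u)\ge3\ld^2/4$ in $\cE_b$. So for our solution, when $t$ and $x-st$ are large, $v\le\nu$ implies $g(u)\ge\ld^2/2$. Thus, for any $\ep>0$,
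\begin{equation}\label{cos}
\min\{\nu,\ep e^{\ld^2(t-t_1)/4}\}\cos\big(\ld(x-x_0)/2\big),\qquad|x-x_0|\le\pi/\ld,
\end{equation}
stays below $v$ if it is below $v$ at a large time $t_1$, as long as $x_0-st$ is large. Choose $t_1$ with $X(t_1)=x_0$. By Proposition~\ref{prop:front}, a universal $\ep$ will do when $x_0$ is large.
\end{proof}

\subsection{A Liouville theorem at the Hopf threshold}

We use a concave version of the Lyapunov function of Ardito and Ricciardi \cite{ar}.

\begin{lemma}\label{lem:liouville}
If $b=b_H$, then $E_*$ is the only element of $\cE_b$ with $\inf v>0$.
\end{lemma}

\begin{proof}
Here $u_*=(h-1)/(2h)$ and $r(1-u)(1+hu)=v_*-rh(u-u_*)^2$. Set
$$\theta=2rhu_*^2,\qquad Q=\frac{v_*}\theta-\frac v{1+\theta}-\Gamma(u),\qquad J=\ln Q+\theta\ln v .$$
Since $v_*/\theta=\varpi^2/2$, we have $Q\ge\varpi^2/2-\Lambda_0>0$ along the solution. The function $J$ is strictly concave in $(u,v)$, with its maximum at $E_*$. A direct computation gives
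$$\nabla J\cdot F=\frac{\theta g(u)}Q\Big[\frac12\Big(\frac u{u_*}-1\Big)^2-\Gamma(u)\Big].$$
The bracket is strictly increasing in $u$ and vanishes at $u_*$. So $\nabla J\cdot F\ge0$, with equality only when $u=u_*$. By concavity, $J(U)_t-J(U)_{xx}\ge\nabla J\cdot F$.

Translate the solution along a minimizing sequence of $J(U)$ and pass to the limit. By the strong maximum principle, $J$ is constant along the limit for $t\le0$. Hence $u\equiv u_*$ there, and then $v\equiv v_*$ by the $u$-equation. Thus $\inf J(U)=J(E_*)$, which means that $U\equiv E_*$.
\end{proof}

\begin{proposition}\label{prop:near}
For each $\delta>0$ there are $R_\delta$ and $b_\delta>b_H$, depending only on $(\delta,r,h)$, with the following property. If $b\le b_\delta$, then $|\Phi(z)-E_*|\le\delta$ for $z\le-R_\delta$, and there are $R,t_0$ such that
$$|U-E_*|\le\delta\quad\mbox{for }st+R\le x\le X(t)-R_\delta,\ t\ge t_0 .$$
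\end{proposition}

\begin{proof}
By Lemma~\ref{lem:liouville} and compactness, there are $R'$ and $b_\delta$ such that, for $b\le b_\delta$, any element of $\cE_b$ with $v\ge\nu_0$ on $[-R',R']^2$ is within $\delta/2$ of $E_*$ at the origin. Take $R_\delta>(1+s_*)R'$. By Lemma~\ref{lem:pred}, this applies to all limits of translates of $U$ with $t_j\to\infty$, $x_j-st_j\to\infty$ and $x_j\le X(t_j)-R_\delta$. Both statements follow.
\end{proof}

\section{Dynamical stabilization}

\subsection{Linear estimates}

Let $\cL=\partial_z^2+s_*\partial_z+F'(\Phi)$, acting on $\C^2$-valued functions. We first consider it on the half-line $z\le0$, with the norms $|A|_\nu=\sup_{z\le0}e^{-\nu z}|A(z)|$.

When $\Phi$ is replaced by $E_*$, the characteristic roots are $-\ld\pm\sqrt{\ld^2-\mu-i\beta}$ and their conjugates. At $\mu=0$, the square root has real part larger than $\ld$. So there is a universal $\kappa>0$ such that two roots have real part above $2\kappa$, and the other two have real part below $-2\ld$. Diagonalize $F'(E_*)$ and use variation of constants. For $\nu\in\{-\ld,\kappa\}$, the Dirichlet problem on $z\le0$ is then uniquely solvable in the norm $|\cdot|_\nu$, with a universal bound. By a Neumann series, this remains true if $F'(E_*)$ is perturbed by a uniformly small matrix function.

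We apply Proposition~\ref{prop:near} with a small universal $\delta_0<(1-u_*)/2$. We shift $\Phi$ and $X$ by the same universal constant, so that $|\Phi-E_*|\le\delta_0$ for $z\le0$. Then, for $\nu\in\{-\ld,\kappa\}$, the problem $\cL A=\varphi$ on $z\le0$, with $A(0)$ given, has a unique solution of finite norm, and
\begin{equation}\label{ode}
|A|_\nu\le C\big(|\varphi|_\nu+|A(0)|\big).
\end{equation}
The bounded function $\Phi-E_*$ solves a homogeneous problem of the same kind. Existence for $\nu=\kappa$ and uniqueness for $\nu=-\ld$ give
\begin{equation}\label{wake}
|\Phi(z)-E_*|\le Ce^{\kappa z},\qquad z\le0 .
\end{equation}

On the whole line, let $\cX$ and $\cY$ be the spaces of continuous functions with finite norms
$$\|W\|_\cX=\sup\frac{e^{\ld z}|W|}{1+z_+},\qquad\|W\|_\cY=\sup e^{\ld z+\ld z_+/3}|W| .$$
Estimates like the following ones are familiar for pulled fronts \cite{as,gallay}. Here they come from Lemma~\ref{lem:contr}.

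\begin{lemma}\label{lem:semigroup}
There are universal $\theta_0,C>0$ such that $e^{t\cL}$ is holomorphic on $\cX$ for $|\arg t|\le\theta_0$, and in this sector
\begin{gather*}
\|e^{t\cL}\|_{\cX\to\cX}+|t|\,\|\partial_te^{t\cL}\|_{\cX\to\cX}\le C,\\
\|e^{t\cL}\|_{\cY\to\cX}\le C(1+|t|)^{-5/4}.
\end{gather*}
\end{lemma}

\begin{proof}
\emph{Real times.} By Lemma~\ref{lem:contr}, $e^{\ld z}|e^{t\cL}W|\le P_t(e^{\ld z}|W|)$. Here $P_t$ is generated by $\partial_z^2-q_0^2{\bf 1}_{\{z<0\}}$, for a universal $q_0>0$. The function equal to $1+e^{q_0z}$ for $z\le0$, and to $2+q_0z$ for $z\ge0$, is a stationary supersolution. So $e^{t\cL}$ is bounded on $\cX$.

Next let $\omega(\cdot,\tau)=P_\tau(e^{-\ld z_+/3})$. Then $\omega\le1$, and so $\omega\le e^{-q_0^2\tau}+e^{q_0z}$ for $z\le0$. Fix $t\ge2$ and $a=2q_0^{-1}\ln t$. We compare $\omega$ with the solution of the heat equation in $\{z>-a\}$ with boundary values $e^{-q_0^2\tau}+t^{-2}$. This gives
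$$\omega(z,t)\le C(1+a)^2(z+a)_+\,t^{-3/2}+t^{-2}+e^{-q_0^2t/2}\le Ct^{-5/4}(1+z_+).$$

\emph{The resolvent.} For $\re\zeta>0$, it follows that $\mathcal R(\zeta)=(\zeta-\cL)^{-1}$ exists on $\cX$ and that $\|\mathcal R(\zeta)\|_{\cY\to\cX}\le C$. We claim that $\|\mathcal R(\zeta)\|_{\cX\to\cX}\le C/|\zeta|$. This holds for large $|\zeta|$, because $e^{\ld z}\cL e^{-\ld z}$ is a bounded perturbation of $\partial_z^2$.

Let $|\zeta|$ be bounded and $\|\varphi\|_\cX\le1$. On $z>0$, we solve
$$\big(\zeta-\partial_z^2+\ld^2-F'(1,0)\big)w=e^{\ld z}\varphi,\qquad w(0)=0 .$$
This splits into two scalar problems for $k^2-\partial_z^2$, with $k^2=\zeta$ and $k^2=\zeta+r+\ld^2$. Their Green functions are bounded by $e^{-|k||z-z'|/2}\min\{z,1/|k|\}$. Hence $|w|\le C(1+z)/|\zeta|$, and $|w'|\le C/|\zeta|$ on $[0,1]$.

Let $W=\chi e^{-\ld z}w$, where $\chi$ is smooth, vanishes for $z\le0$ and equals $1$ for $z\ge1$. By \eqref{C0}, the error $\varphi_1=(\zeta-\cL)W-\varphi$ satisfies $\|\varphi_1\|_\cY\le C/|\zeta|$. Since $\mathcal R(\zeta)\varphi=W-\mathcal R(\zeta)\varphi_1$, the claim follows.

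\emph{Complex times.} A resolvent bound $C/|\zeta|$ on the right half-plane implies that the semigroup is bounded and holomorphic in a sector, with angle and bounds depending only on $C$; see \cite[\S2.1]{lunardi}. This is the first estimate. The second follows in a smaller sector by writing $e^{t\cL}=e^{(t-\re t/2)\cL}e^{(\re t/2)\cL}$.
\end{proof}

\subsection{Exponential decay behind the front}

The next proposition is the key step. It says that $U$ decays like the tail \eqref{wake} over a distance proportional to $t$.

\begin{proposition}\label{prop:key}
There is a universal $\ep_0\in(0,1/4]$ such that, for large $t$,
\begin{equation}\label{key}
|U(X(t)+y,t)-E_*|\le Ce^{\kappa y}\quad\mbox{for }-\ep_0(s_*-s)t\le y\le0 .
\end{equation}
\end{proposition}

\begin{proof}
All constants $C$ in this proof are universal. We shall choose universal constants $K_0$ (large), then $\delta<\theta_0$ (small), and then $M$ (large).

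\emph{Step 1: the setting.} For large $T$, set $z=x-X(T)-s_*(t-T)$ and $W=U-\Phi(z)$. Let $c_1=(s+s_*)/2$. There is a universal $\ep_1\in(0,1)$, depending on $\delta$, such that for $T\le t\le(1+\ep_1)T$,
\begin{equation}\label{hyp}
\|W(t)\|_\cX\le C,\qquad|W|\le\delta\min\{1,e^{-2\ld z/3}\}\ \mbox{ where }x\ge c_1t .
\end{equation}
Indeed, $|z-y|\le3\ep_1/(2\ld)$ on this time interval. The first bound, and the second for large $z$, follow from \eqref{C0}. For large $-z$ we use Proposition~\ref{prop:near}, after decreasing $b_1$. For bounded $z$ we use Proposition~\ref{prop:front} and take $\ep_1$ small.

Let $N(A)=F(\Phi+A)-F(\Phi)-F'(\Phi)A$, which is holomorphic for small $A\in\C^2$. The function $\tilde N:=W_t-\cL W$ is bounded, and it equals $N(W)$ where $x\ge c_1t$. Put
\begin{gather*}
\|A\|_+=\sup_{z\ge0}e^{2\ld z/3}|A|\le C\|A\|_\cX,\qquad\|A\|_S=|A|_\kappa+\|A\|_+,\\
\ep_T=e^{-\ld(s_*-s)T/3}.
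\end{gather*}
We have $e^{\ld z}=o(\ep_T)$ where $x\le c_1t$. So, if $\|A\|_S\le K_0\delta$ and $T$ is large,
\begin{equation}\label{N}
\begin{gathered}
\|N(A)\|_\cY+|N(A)|_\kappa\le CK_0^2\delta^2,\qquad\|\tilde N\|_\cY\le C\delta^2,\\
\|\tilde N-N(A)\|_\cY\le CK_0\delta\|W-A\|_\cX+\ep_T .
\end{gathered}
\end{equation}
Likewise $\|N(A)-N(A')\|_\cY\le CK_0\delta\|A-A'\|_\cX$ for two such functions.

\emph{Step 2: analytic approximations.} For $0\le j\le\ep_1T/(3M)$, let $T_j=T+jM$ and consider the triangles
$$D_j=\{t\in\C:\ |\arg(t-T_j)|<\delta,\ \re t<(1+\ep_1)T-jM\}.$$
The distance from $D_{j+1}$ to $\partial D_j$ is at least $M\delta/2$. Starting from $A_0=0$, we define for $t\in D_j$
\begin{equation}\label{B}
B_j(t)=e^{(t-T_j)\cL}W(T_j)+\int_{T_j}^te^{(t-\tau)\cL}N(A_j(\tau))\,d\tau ,
\end{equation}
where the integral is taken along the segment. Thus $\partial_tB_j=\cL B_j+N(A_j)$. For $t\in D_{j+1}$, we define $A_{j+1}(t)$ by
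\begin{equation}\label{A}
\begin{aligned}
A_{j+1}&=B_j&&\mbox{for }z\ge0,\\
\cL A_{j+1}&=\partial_tA_j-N(A_j)&&\mbox{for }z<0 .
\end{aligned}
\end{equation}
The second problem is solved by \eqref{ode} with $\nu=\kappa$ and the boundary value $B_j(0,t)$.

We claim that each $A_j$ is bounded and holomorphic on $D_j$ for the norm $\|\cdot\|_\cX+\|\cdot\|_S$, and that
\begin{equation}\label{S}
\|A_j\|_S\le K_0\delta\quad\mbox{on }D_j .
\end{equation}
Suppose that this holds for some $j$. For real $t\in D_j$, the first term in \eqref{B} equals $W(t)-\int_{T_j}^te^{(t-\tau)\cL}\tilde N\,d\tau$. Its norm $\|\cdot\|_+$ is at most $C\delta$, by \eqref{hyp}, \eqref{N} and Lemma~\ref{lem:semigroup}. For complex $t\in D_j$, this term differs from its value at $\re t$ by at most $C\delta$ in $\cX$, by the bound on $\partial_te^{t\cL}$. Hence $\|B_j\|_+\le C(\delta+K_0^2\delta^2)$ on $D_j$.

Cauchy's estimate and \eqref{ode} now give, on $D_{j+1}$,
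$$\|A_{j+1}\|_S\le C\big(\delta+K_0^2\delta^2+K_0/M\big).$$
This is at most $K_0\delta$ if $K_0=3C$, $\delta$ is small and $M$ is large. Holomorphy is preserved by \eqref{B} and \eqref{A}, so the claim is proved.

\emph{Step 3: the approximations converge geometrically.} Let
$$d_j=\sup_{D_j}\|A_j-B_j\|_\cX,\qquad e_j=\sup_{D_j\cap\R}\|W-B_j\|_\cX .$$
Then $d_0\le C$. Duhamel's formula and \eqref{N} give $e_j\le CK_0\delta(e_j+d_j)+C\ep_T$. So, for small $\delta$,
\begin{equation}\label{e}
e_j\le CK_0\delta\,d_j+C\ep_T .
\end{equation}
The function $A_{j+1}-B_j$ vanishes for $z\ge0$. For $z<0$ it satisfies $\cL(A_{j+1}-B_j)=\partial_t(A_j-B_j)$. By Cauchy's estimate and \eqref{ode} with $\nu=-\ld$,
$$\sup_{D_{j+1}}\|A_{j+1}-B_j\|_\cX\le\frac{C}{M\delta}\,d_j .$$
In particular $\|A_{j+1}-A_j\|_\cX\le2d_j$ on $D_{j+1}$. Moreover, on $D_{j+1}$,
\begin{align*}
(B_{j+1}-B_j)(t)={}&e^{(t-T_{j+1})\cL}(W-B_j)(T_{j+1})\\
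&+\int_{T_{j+1}}^te^{(t-\tau)\cL}\big[N(A_{j+1})-N(A_j)\big]\,d\tau .
\end{align*}
This identity is clear for real $t$, and it extends by holomorphy. Altogether,
$$d_{j+1}\le C\Big(\frac1{M\delta}+K_0\delta\Big)d_j+C\ep_T\le\frac12d_j+C\ep_T .$$
With \eqref{e}, we obtain $\|W-A_j\|_\cX\le C(2^{-j}+\ep_T)$ on $D_j\cap\R$.

\emph{Step 4: conclusion.} Given a large $t$, choose $T$ so that $t=(1+\ep_1/2)T$, and let $j=\lfloor\ep_1T/(3M)\rfloor$. Then $t\in D_j$. Also $2^{-j}+\ep_T\le Ce^{-\gamma_0(s_*-s)t}$ for a universal $\gamma_0>0$. By \eqref{wake} and \eqref{S},
$$|U-E_*|\le Ce^{\kappa z}+Ce^{-\gamma_0(s_*-s)t}e^{-\ld z}\qquad\mbox{for }z\le0 .$$
Since $z-y$ is bounded, \eqref{key} holds whenever $\ep_0\le\gamma_0/(\ld+\kappa)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proofmain}

Here $f=0$. Let $\ell:\R^2\to\C$ be a real linear isomorphism, depending smoothly on $b$, such that $\ell F'(E_*)=(\mu+i\beta)\ell$.

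The Hopf bifurcation at $b_H$ is supercritical \cite[\S3.5]{kuz}. That is, there is a smooth local coordinate $\zeta=\ell(U-E_*)+O(|U-E_*|^2)$ such that
$$D\zeta\cdot F=(\mu+i\beta)\zeta+c_3|\zeta|^2\zeta+O(|\zeta|^4),\qquad\re c_3\le-2l<0,$$
uniformly for $b$ near $b_H$. Along a solution of \eqref{hom} we have $|\zeta_t-\zeta_{xx}-D\zeta\cdot F|\le C_1|\zeta_x|^2$, with $C_1$ universal.

Write $\zeta=\rho e^{i\varphi}$. Then $|\zeta_x|^2=\rho_x^2+\rho^2\varphi_x^2$ and $\re(e^{-i\varphi}\zeta_{xx})=\rho_{xx}-\rho\varphi_x^2$. Hence, wherever $\rho$ is positive and small,
\begin{equation}\label{rho}
\rho_t\le\rho_{xx}+C_1\rho_x^2+\mu\rho-l\rho^3 .
\end{equation}
By Proposition~\ref{prop:near}, after decreasing $b_1$, this inequality and the bound $\rho\le1/(2C_1)$ hold in a region
$$\Sigma=\{t\ge t_0,\ st+R\le x\le X(t)-\ep_0(s_*-s)t\}.$$

Fix a universal $\eta_0>0$ with
\begin{equation}\label{eta0}
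\eta_0\le\min\{1,\ \sqrt l/C_1,\ \kappa\ep_0/8,\ s_*/8\}.
\end{equation}
Decrease $b_1$ so that $k_0:=\sqrt\mu\le\eta_0/10$; in particular $\sh<s_*$. For $\eta\in[k_0,\eta_0]$, let
$$\sigma=\max\{s,\ \eta+\mu/\eta\},\qquad\theta=\frac1{1+e^{\eta(x-\sigma t-x_0)}},\qquad\Psi=\frac\theta{C_1}.$$
Then $\Psi_t\ge(\eta^2+\mu)(1-\theta)\Psi$ and $\Psi_{xx}+C_1\Psi_x^2\le\eta^2(1-\theta)^2\Psi$. It follows that
$$\Psi_t-\Psi_{xx}-C_1\Psi_x^2-\mu\Psi+l\Psi^3\ge\big[(\eta^2-\mu)\theta+(l/C_1^2-\eta^2)\theta^2\big]\Psi\ge0 .$$

On the right boundary of $\Sigma$, Proposition~\ref{prop:key} gives $\rho\le Ce^{-\kappa\ep_0(s_*-s)t}$, whereas $\Psi\ge e^{-\eta_0(s_*-s)t}/(2C_1)$ if $x_0\ge0$. So $\rho\le\Psi$ there, provided that $t_0$ is large. On the rest of the parabolic boundary, $\Psi\ge1/(2C_1)\ge\rho$ if $x_0$ is large. By comparison, $\rho\le\Psi$ in $\Sigma$. Since $U$ is bounded, we conclude that
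\begin{equation}\label{plateau}
|U-E_*|\le Ce^{-\eta(x-\sigma t)}\quad\mbox{for }t\ge t_0,\ x\le X(t)-\ep_0(s_*-s)t,
\end{equation}
with $C$ independent of $\eta\in[k_0,\eta_0]$.

For $\eta=k_0$ we have $\sigma=\bar s$. Estimate \eqref{main} now follows from \eqref{plateau}, \eqref{wake}, \eqref{key} and Proposition~\ref{prop:front}. \qed

\section{The speed of the second front}

In this section $b>b_H$ and $s<\sh=2k_0$. We take $f=0$ unless otherwise stated. The function $\Pi=e^{-i\beta t}\ell(U-E_*)$ is bounded, and
\begin{equation}\label{Pi}
\Pi_t=\Pi_{xx}+\mu\Pi+O(|\Pi|^2)\qquad\mbox{for }x>st .
\end{equation}
By \eqref{plateau},
\begin{equation}\label{Pibound}
|\Pi|\le Ce^{-\eta x+(\eta^2+\mu)t}\qquad\mbox{for }x\le s_*t/2,\ \eta\in[k_0,\eta_0].
\end{equation}

\subsection{A criterion for the end of the plateau}

We first show that smallness near the ray $x=\sh t$ improves to exponential smallness. The reason is that a solution of an unstable linear equation cannot stay concentrated along a line for a long time.

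\begin{lemma}\label{lem:ridge}
Let $\cP=\partial_\tau-\partial_y^2-c\,\partial_y-m$, where $(c,m)$ lies in a compact subset of $\R\times(0,\infty)$. There is $C$ such that the following holds for all $L\ge1$ and $M\ge10$. If $q$ is a complex function of class $C^{2,1}$ with $|q|\le2e^{-y^2/4L^2}$ on $\{|y|\le3ML,\ |\tau|\le3M^2L\}$, then
$$|q(0,0)|\le C\big(M^2L\sup|\cP q|+M^{-1}+Me^{-M^2/5}\big).$$
\end{lemma}

\begin{proof}
For $c=0$, a fundamental solution of $\cP$ is given by
$$E(y,\tau)=\begin{cases}
\displaystyle\frac1{2\pi}\int_{|k|>\sqrt m}e^{iky+(m-k^2)\tau}\,dk,&\tau>0,\\[10pt]
\displaystyle-\frac1{2\pi}\int_{|k|<\sqrt m}e^{iky+(m-k^2)\tau}\,dk,&\tau<0 .
\end{cases}$$
Direct estimation gives $|E|\le C/|\tau|$ and $|E|\le C(1+|\tau|^{-1/2})$. The amplitude is piecewise monotone and at most $1$, so integration by parts gives $|E|\le C/|y|$. For general $c$ we use $E(y+c\tau,\tau)$. In all cases, $E$ is locally integrable and $|E|\le C/(|y|+|\tau|)$.

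Let $\chi=\chi_1(y/ML)\chi_1(\tau/M^2L)$, where $\chi_1$ is smooth, equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Then $q(0,0)=\iint E(-y,-\tau)\cP(\chi q)\,dy\,d\tau$.

The term $\chi\cP q$ contributes at most $CM^2L\sup|\cP q|$. The term $\chi_\tau q$ contributes at most $C/M$. The other terms contain a $y$-derivative of $\chi$ and are supported in $|y|\ge ML$. There, interior parabolic estimates give $|q|+|q_y|\le C(e^{-M^2/5}+\sup|\cP q|)$. These terms contribute at most $CM$ times this quantity.
\end{proof}

\begin{lemma}\label{lem:small}
There is $\delta_*>0$, depending only on $(r,h,b)$, such that for each $\ep\in(0,1)$ there is $\gamma>0$ with the following property. If $T$ is large and $|U-E_*|\le\delta_*$ on $\{|t-T|\le\ep T,\ |x-\sh t|\le\ep T\}$, then
$$|\Pi(x,T)|\le e^{-\gamma T}\qquad\mbox{for }|x-\sh T|\le\gamma T .$$
\end{lemma}

\begin{proof}
We may take $\ep$ so small that the box lies in $\{x>st\}$. Let $\eta=k_0/10$, and let $M$ be a large constant depending only on $\mu$. Put $\theta=\eta/(5M^4)$ and $\ep'=\theta\ep^2/8$. On the smaller box
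$$\mathcal Q=\{|t-T|\le\ep T,\ |x-\sh t|\le3\ep'T\}$$
we consider the barriers $\varphi_j=e^{-\eta\Omega(\xi-j)}$, $j\ge0$, where
\begin{gather*}
\xi(x,t)=x-\sh t+\ep'T-\theta(t-T)^2/T,\\
\Omega(\xi)=\xi-2\sqrt\xi+\xi^2/T\ \mbox{ for }\xi\ge1,\qquad\Omega(\xi)=\Omega(1)\ \mbox{ for }\xi\le1 .
\end{gather*}
In $\mathcal Q$ we have $\xi\le4\ep'T$. Also $0\le\Omega'\le2$ on $(-\infty,T/2]$.

For large $j$ we have $\varphi_j\ge1>|\Pi|$. Let $j\ge0$ be the least number such that $|\Pi|\le\varphi_j$ in $\mathcal Q$. If $j=0$, the lemma follows.

Suppose that $j>0$. Then $|\Pi|=\varphi_j$ at some point $(x_0,t_0)\in\mathcal Q$. Since $|\Pi|\le C\delta_*$, the number $\xi_0:=\xi(x_0,t_0)-j$ is as large as we wish when $\delta_*$ is small. In particular $\xi(x_0,t_0)>0$, so
$$x_0-\sh t_0>-\ep'T\qquad\mbox{and}\qquad|t_0-T|<\ep T/\sqrt2 .$$
Also $x_0-\sh t_0\le\ep'T$. Otherwise \eqref{Pibound} would give $|\Pi|\le Ce^{-k_0\ep'T}<e^{-8\eta\ep'T}\le\varphi_j$ at that point. So the distance from $(x_0,t_0)$ to $\partial\mathcal Q$ is of order $T$.

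Set $\tau=t-t_0$, $c_0=\sh+2\theta(t_0-T)/T$ and $y=x-x_0-c_0\tau$. Then $\xi-j=\xi_0+y-\theta\tau^2/T$. Define
$$a=\eta\Omega'(\xi_0)\in[0,2\eta],\qquad L^{-2}=\eta\Omega''(\xi_0)=\eta\Big(\frac12\xi_0^{-3/2}+\frac2T\Big).$$
Thus $L\ge1$, $L^2\le T/(2\eta)$ and $L\le C\xi_0^{3/4}$. For large $T$, the set $\{|y|\le3ML,\ |\tau|\le3M^2L\}$ lies in $\mathcal Q$. On it, $\theta\tau^2/T\le1$ and $|y|/\xi_0$ is small. By Taylor's formula,
$$\eta\Omega(\xi-j)\ge\eta\Omega(\xi_0)+ay+\frac{y^2}{4L^2}-2\eta$$
on this set, where we also have $|\Pi|\le\varphi_j\le e^{-\eta\xi_0/2}$.

Hence $q=e^{ay}\Pi/\Pi(x_0,t_0)$ satisfies $q(0,0)=1$ and $|q|\le2e^{-y^2/4L^2}$. By \eqref{Pi}, we have $|\cP q|\le Ce^{-\eta\xi_0/2}$, with
$$c=c_0-2a,\qquad m=\mu+a^2-ac_0\in[2\mu/5,\,2\mu].$$
Lemma~\ref{lem:ridge} gives
$$1\le C\big(M^2\xi_0^{3/4}e^{-\eta\xi_0/2}+M^{-1}+Me^{-M^2/5}\big),$$
where $C$ depends only on $(r,h,b)$. This is false if we choose $M$ large and then $\delta_*$ small.
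\end{proof}

Next we measure the oscillation carried by the plateau. Fix a smooth function $\chi$, supported in $(s,2\eta_0)$ and equal to $1$ on $[\sh,\eta_0]$. Set
$$I(t,k)=\int_\R\chi(x/t)\,\Pi(x,t)\,e^{kx-(\mu+k^2)t}\,dx .$$

\begin{proposition}\label{prop:amplitude}
The limit $\cA(k)=\lim_{t\to\infty}I(t,k)$ exists, is reached at an exponential rate, and is analytic in $k\in(k_0,\eta_0/2)$. If $\cA\not\equiv0$, then the plateau ends at speed $\sh$.
\end{proposition}

\begin{proof}
By \eqref{Pi} and integration by parts,
\begin{equation}\label{dI}
|\partial_tI|\le C\int_{st}^{2\eta_0t}\big(|\Pi|+{\bf 1}_{\{x/t\notin[\sh,\eta_0]\}}\big)\,\big|\Pi\,e^{kx-(\mu+k^2)t}\big|\,dx .
\end{equation}
For real $k$ and $x=\xi t$, the boundedness of $\Pi$ and \eqref{Pibound} with $\eta=\xi/2$ give
\begin{equation}\label{rays}
|\Pi|\,e^{kx-(\mu+k^2)t}\le\begin{cases}
Ce^{-(k-k_0)^2t},&\xi\le\sh,\\
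Ce^{-(k-\xi/2)^2t},&\sh\le\xi\le2\eta_0 .
\end{cases}
\end{equation}
This is exponentially small except near $\xi=2k\in(\sh,\eta_0)$. There the first factor in \eqref{dI} is exponentially small. Hence $|\partial_tI|\le Ce^{-\gamma t}$ for some $\gamma>0$, locally uniformly in $k$. An imaginary part of $k$ costs only a factor $e^{(\operatorname{Im}k)^2t}$. So the convergence is uniform in a complex neighborhood of each $k$, and $\cA$ is analytic.

Suppose that \eqref{ends} fails for some $\ep$. Then Lemma~\ref{lem:small} applies along a sequence $T_j\to\infty$. Let $k\in(k_0,\eta_0/2)$ with $2k<\sh+\gamma$. For $|\xi-\sh|\le\gamma$, the integrand of $I(T_j,k)$ is at most $Ce^{-(1-k)\gamma T_j}$. For the other values of $\xi$ it is exponentially small by \eqref{rays}. Thus $\cA$ vanishes on an interval, and so $\cA\equiv0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}

By Proposition~\ref{prop:amplitude}, we may assume that $\cA\equiv0$. Let $k_1=\eta_0/4$. Choose a smooth function $0\le\varphi\le1$, supported in a small part of $[-1,0]^2$, such that
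$$c_\varphi:=\ell(0,1)\iint\varphi(x,t)\,e^{k_1x-(\mu+k_1^2+i\beta)t}\,dx\,dt\ne0 .$$
Let $U^T$ be the solution with datum $U_0$ and source
$$f_T(x,t)=e^{(\mu-k_1^2)T}\varphi(x-2k_1T,\,t-T).$$
For large $T$, condition \eqref{K} holds with $K$ independent of $T$. Hence Propositions~\ref{prop:near} and~\ref{prop:key} hold for $U^T$, uniformly in $T$.

We have $U^T=U$ for $t\le T-1$. For $T-1\le t\le T$ and $0\le\eta\le\eta_0$, Gronwall's inequality gives
\begin{equation}\label{kick}
|U^T-U|\le Ce^{(\mu-k_1^2)T-2\ld|x-2k_1T|}\le Ce^{-\eta x+(\eta^2+\mu)t}.
\end{equation}
So the comparison of \S\ref{sec:proofmain} can be restarted at time $T$, with a larger $x_0$ which does not depend on $T$. Therefore $U^T$ satisfies \eqref{Pibound} uniformly in $T$.

For $U^T$, the derivative $\partial_tI(t,k_1)$ is the sum of two terms. One is bounded as in \eqref{dI}, hence by $Ce^{-\gamma t}$. The other comes from $f_T$, and its integral over $[T-1,T]$ is $c_\varphi e^{-i\beta T}$. The amplitude of $U^T$ is thus
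\begin{equation}\label{AT}
\cA^T(k_1)=\cA(k_1)+c_\varphi e^{-i\beta T}+o(1)\qquad\mbox{as }T\to\infty .
\end{equation}
It is nonzero for large $T$. The proof of Proposition~\ref{prop:amplitude} involves only large times, so the plateau of $U^T$ ends at speed $\sh$.

Finally, $U^T(\cdot+sT,T)$ is an admissible datum, and \eqref{ends} is invariant under translations in space and time. This gives the last statement. \qed

\subsection{Proof of Theorem~\ref{th:generic}}

We show that $\{U_0\in\cD:\cA(k_1)\ne0\}$ is open and dense. Our estimates are locally uniform in $U_0\in\cD$. So $\cA(k_1)$ is a locally uniform limit of continuous functions of $U_0$, and the set is open. For density, we fix $U_0\in\cD$ and show that $\cA(k_1)$ has a nonzero directional derivative at $U_0$. Let $L=k_1^2/16$.

\emph{Step 1: perturbations grow slowly.} Since $\alpha\equiv1$, there is a second front moving to the left, and there is no edge. Lemma~\ref{lem:prey} holds for all $x$: take $S\equiv1$ in its proof. Lemma~\ref{lem:pred} holds everywhere between the two fronts: for bounded $x_0$, use \eqref{cos} with a small $\ep$. So Proposition~\ref{prop:near} holds for $|x|\le X_0(t):=s_*t-\frac3{2\ld}\ln t-C$.

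Let $V$ solve the linearization along $U$. After decreasing $b_1$, we have $\mu\le L/2$ and
\begin{equation}\label{V}
|\ell V|_t\le|\ell V|_{xx}+\frac L2|\ell V|\qquad\mbox{for }|x|\le X_0(t),\ t\ge t_0 .
\end{equation}
Set $\|V\|_t=\sup_x|V(x,t)|\max\{1,e^{\ld(|x|-s_*t)}\}$. Lemma~\ref{lem:contr} and its mirror image give $|V(x,t)|\le\|V\|_\tau\,e^{-\ld(|x|-s_*t)}$ for $t\ge\tau$. We use this for $|x|\ge X_0(t)$, and \eqref{V} for $|x|\le X_0(t)$. This yields
\begin{equation}\label{growth}
\|V\|_t\le Ct^{3/2}e^{L(t-\tau)/2}\|V\|_\tau,\qquad t\ge\tau\ge t_0 .
\end{equation}

\emph{Step 2: the derivative of the amplitude.} Consider a family of solutions $U_\ep$, $0\le\ep\le1$, of one of the following two kinds:
\begin{enumerate}
\item[(a)] $U_\ep(\cdot,\tau)=U(\cdot,\tau)+\ep V_\tau\in\cD$ at a fixed time $\tau\ge0$, where $\|V_\tau\|_\cB\le1$;
\item[(b)] $U_\ep$ has the datum $U_0$ and the source $\ep f_T$.
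\end{enumerate}
The constants below may depend on $\tau$, but not on $V_\tau$ or $T$.

Estimate \eqref{growth} holds along each $U_\ep$, for times after $T$ in case (b). It gives $\|\partial_\ep U_\ep\|_t\le Ce^{Lt}$. The second derivative solves the linearized equation with a source $O(|\partial_\ep U_\ep|^2)$, so $\|\partial_\ep^2U_\ep\|_t\le Ce^{3Lt}$.

Let $\gamma_1=\kappa\ep_0s_*$ and $c'=(1-\ep_0/2)s_*$. On the ray $x=c't$, Proposition~\ref{prop:key} gives $|U_\ep-E_*|\le Ce^{-\gamma_1t/3}$ for all $\ep$. We interpolate in $\ep$ between this bound and the bound on the second derivative. By \eqref{eta0}, the function $V=\partial_\ep U_\ep|_{\ep=0}$ satisfies
$$|V(c't,t)|\le Ce^{(-\gamma_1/6+3L/2)t}\le Ce^{-\gamma_1t/8}\le Ce^{-\eta_0c't}.$$
Also $|V(0,t)|\le Ce^{Lt}$, and in case (b) the function $V$ obeys the bounds in \eqref{kick}. Comparison in \eqref{V} now gives
$$|V|\le Ce^{-\eta x+(\eta^2+L)t}\qquad\mbox{for }0\le x\le c't,\ 0\le\eta\le\eta_0 .$$

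Let $I_V(t)$ be the integral $I(t,k_1)$ with $\Pi$ replaced by $e^{-i\beta t}\ell V$. Apart from the contribution of the source in case (b), the computation leading to \eqref{dI} gives
$$|I_V'|\le C\int_0^{2\eta_0t}\big(|\Pi|+{\bf 1}_{\{x/t\notin[\sh,\eta_0]\}}\big)\,e^{Lt-(k_1-x/2t)^2t}\,dx\le Cte^{(2L-k_1^2/4)t}.$$
For the last inequality, note that when $k_1\le x/t\le3k_1$ the indicator vanishes and $|\Pi|\le Ce^{(\mu-k_1^2/4)t}$. The right-hand side is $Cte^{-k_1^2t/8}$, so $I_V$ has a limit.

In case (a), the same estimate holds at every $\ep$. Hence $\lim I_V$ is the derivative at $\ep=0$ of the amplitude of $U_\ep$. In case (b), as in \eqref{AT},
\begin{equation}\label{nonzero}
\lim_{t\to\infty}I_V(t)=c_\varphi e^{-i\beta T}+o(1)\ne0\qquad\mbox{for large }T .
\end{equation}

\emph{Step 3: back to the initial time.} For $\varphi\ge0$ of small weighted norm, the directions $(0,\varphi)$, $(\varphi(1-u),0)$ and $(-\varphi u,0)$, where $u=u(\cdot,\tau)$, are allowed in (a). Every element of $\cB$ is a linear combination of such directions, with control of the norms. So $\mathcal J_\tau(V_\tau):=\lim I_V$ defines a bounded real-linear map from $\cB$ to $\C$.

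Let $\mathcal S$ be the linearized flow from time $0$ to time $T$. Then $\mathcal J_0=\mathcal J_T\circ\mathcal S$. By \eqref{nonzero}, we can fix $T$ such that $\mathcal J_T\ne0$.

The range of $\mathcal S$ is dense in $\cB$. Indeed, let a bounded functional vanish on this range. Solve the adjoint equation backwards from this functional, multiply by $e^{-2\ld\sqrt{1+x^2}}$, and reverse time. We obtain a function $\Theta$ which lies in $H^1_tL^2_x\cap L^2_tH^2_x$ locally on $(0,T]$ and satisfies
$$\|\Theta_t-\Theta_{xx}\|_{L^2}\le C\|\Theta\|_{H^1},\qquad\Theta(T)=0 .$$
By the backward uniqueness theorem of Lions and Malgrange \cite{lm}, such a function vanishes identically. Hence the functional is zero.

It follows that $\mathcal J_0\ne0$. So $\cA(k_1)$ has a nonzero derivative at $U_0$ in some direction allowed in (a), and it cannot vanish on a neighborhood of $U_0$ in $\cD$. Proposition~\ref{prop:amplitude} completes the proof. \qed

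\end{document}
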